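\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Recognizing initial segments]{Recognizing Initial Segments of Qualitative Probability Orders is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets that precede a given set in a qualitative probability order form a simplicial complex. Edelman, Gvozdeva and Slinko conjectured that the complexes arising in this way are exactly the strongly acyclic ones. We give a counterexample on 20 atoms. We then prove that recognizing these complexes is NP-complete, even when the input lists all $2^n$ subsets and says which are faces. This remains true for complexes that are self-dual, strongly acyclic and satisfy any fixed number of cancellation conditions. We also prove, with no complexity assumption, that the conjecture cannot be repaired by adding conditions that each involve $2^{o(n)}$ sets. The proofs use expander codes to store a formula of length $N$ in the ties of an order on $O(\log N)$ atoms.
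\end{abstract}

\maketitle

\section{Introduction}

A qualitative probability order ranks the subsets of a finite set by likelihood, subject to the axiom of \citet{dF} that a comparison of two events is unaffected by their common part. \citet{KPS} showed that such a ranking need not come from a measure, and characterized those that do by cancellation conditions. The linear orders of this kind are also the term orders of the exterior algebra \citep{Mac}.

Cutting an order that comes from a measure produces a threshold complex or, in the language of voting, the losing coalitions of a weighted majority game. \citet{EGS} asked what is produced by cutting an arbitrary qualitative probability order. They showed that the resulting \emph{initial segment complexes} lie strictly between the threshold and the shifted complexes. They also observed that a complex forces certain comparisons on any order of which it is an initial segment, and that these comparisons must contain no cycle. This property is known in the theory of simple games as strong acyclicity \citep{TZ99}. Their Conjecture~1 states that it characterizes the initial segment complexes. Their Conjecture~2 states that the forced comparisons, if acyclic, always extend to a qualitative probability order.

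Earlier work on acyclicity has compared it with the existence of weights. \citet{TZ95} constructed constant-sum games that are acyclic in a weaker sense and are not weighted. \citet{EH} showed that this weaker acyclicity does not, in general, imply even rough weightedness. The example of \citet{EGS} is strongly acyclic and not weighted. Hardness results are known for ranking a prescribed family of sets under different axioms \citep{Maly}. To our knowledge both conjectures, and the complexity of recognizing initial segment complexes, have remained open.

In this paper we disprove both conjectures with an example on 20 atoms. Our main result, Theorem~\ref{main}, shows that no easily checked condition can take the place of strong acyclicity unless $\mathrm{P}=\mathrm{NP}$. Suppose that a complex is given by its full table of $2^n$ entries. Whether it is threshold, shifted or strongly acyclic can then be decided in time polynomial in the size of the table. We prove that deciding whether it is an initial segment complex is NP-complete. This is so even for strongly acyclic complexes that correspond to constant-sum games and satisfy any fixed number of cancellation conditions.

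The construction has unconditional consequences as well. If a complex is not threshold, then $n+2$ sets always suffice to show it. We find that exponentially many sets may be needed to show that a strongly acyclic complex is not an initial segment. We also find that there are doubly exponentially many counterexamples to the conjectures, and doubly exponentially many nonthreshold initial segment complexes, already in the constant-sum case.

The paper is organized as follows. Section~\ref{prelim} fixes the terminology and Section~\ref{example} gives the counterexample. Section~\ref{method} describes a general method of constructing complexes on few atoms. In Section~\ref{encode} we apply it to Boolean formulas and obtain the main result. Two technical claims used along the way are proved in Section~\ref{claims}. Section~\ref{uncond} contains the unconditional results.

\section{Orders, cones and strongly acyclic complexes}\label{prelim}

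Let $[n]=\{1,\ldots,n\}$ be the set of atoms and let $T=\{-1,0,1\}$. We write $\chi(A)$ for the characteristic vector of $A\subseteq[n]$, and put $\chi(B,A)=\chi(B)-\chi(A)\in T^n$.

A \emph{qualitative probability order} is a reflexive, complete and transitive relation $\preceq$ on $2^{[n]}$ such that $\emptyset\preceq A$ for all $A$, and
\[
A\preceq B\iff A\cup D\preceq B\cup D\qquad\text{whenever }(A\cup B)\cap D=\emptyset.
\]
It is \emph{linear} if it has no ties. The comparison of $A$ with $B$ depends only on $\chi(B,A)$. We call this vector \emph{nonnegative} if $A\preceq B$, and \emph{positive} if $A\prec B$. The next definition extends the discrete cones of \citet{Fish} to sets other than $T^n$.

\begin{defn}
Let $S=-S$ be a subset of a real vector space. A \emph{cone in $S$} is a set $P\subseteq S\setminus\{0\}$ that contains exactly one of $x,-x$ for each nonzero $x\in S$, and contains $x+y$ whenever $x,y\in P$ and $x+y\in S$.
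\end{defn}

Given the first requirement, the second says that no three members of $P$, equal or not, sum to zero.

\begin{lem}\label{add}
{\rm(a)} In a qualitative probability order, if $x,y$ are nonnegative and $x+y\in T^n$, then $x+y$ is nonnegative. It is positive if one of $x,y$ is.

{\rm(b)} A cone in $T^n$ that contains the standard basis is the set of positive vectors of a linear qualitative probability order.
\end{lem}

\begin{proof}
(a) For each $i$ the integers $0,x_i,x_i+y_i$ differ pairwise by at most one. Subtracting the least of them, we obtain sets $A,B,D$ with $\chi(B,A)=x$ and $\chi(D,B)=y$. Now use transitivity. For (b), declare $A\prec B$ when $\chi(B,A)$ is in the cone.
\end{proof}

A \emph{simplicial complex} is a family $\Delta\subseteq2^{[n]}$ closed under taking subsets. Its members are \emph{faces}. It is an \emph{initial segment complex} if $\Delta=\{A\mid A\prec\Theta\}$ for some qualitative probability order and some $\Theta\subseteq[n]$. It is \emph{threshold} if $\Delta=\{A\mid w(A)<q\}$ for some nonnegative weights $w$ and some $q>0$. It satisfies the cancellation condition $CC_m^*$ if there are no faces $X_1,\ldots,X_m$ and nonfaces $Y_1,\ldots,Y_m$ with $\sum_i\chi(Y_i,X_i)=0$.

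\begin{defn}
A \emph{Winder vector} of $\Delta$ is a vector $\chi(Y,X)$ with $X\in\Delta$ and $Y\notin\Delta$. We write $A\prec_WB$ if $\chi(B,A)$ is a Winder vector. The complex is \emph{strongly acyclic} if the relation $\prec_W$ has no cycle.
\end{defn}

This is the Winder existential ordering used by \citet{EGS}, written in terms of vectors. If $\Delta$ is an initial segment of an order, then all its Winder vectors are positive in that order. A cycle of $\prec_W$ gives a sequence of Winder vectors, its \emph{steps}, that sum to zero. Any sum of consecutive steps lies in $T^n$.

A complex is \emph{self-dual} if it contains exactly one of $A$ and $A^c=[n]\setminus A$ for every $A$. Its nonfaces then form a constant-sum simple game. Put
\[
u(A)=\chi(A,A^c)\in\{\pm1\}^n.
\]
Since $2\chi(Y,X)=u(Y)+u(X^c)$, the Winder vectors of a self-dual complex are exactly the vectors
\begin{equation}\label{half}
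\tfrac12\bigl(u(Y)+u(Y')\bigr),\qquad Y,Y'\notin\Delta.
\end{equation}

\begin{lem}\label{lower}
For a linear qualitative probability order, $\{A\mid A\prec A^c\}$ is an initial segment.
\end{lem}

\begin{proof}
Suppose $B\prec A\prec A^c$. As $\chi(B^c,A^c)=\chi(A,B)$, we have $A^c\prec B^c$, and hence $B\prec B^c$. So we may take for $\Theta$ the first set outside the family.
\end{proof}

\section{An example of a strongly acyclic complex that is not an initial segment}\label{example}

As in the examples of \citet{TZ95} and \citet{EGS}, we arrange that only a few sets have weight exactly equal to the threshold, and then divide these into faces and nonfaces. Here there will be five forced comparisons. They can be added up to a contradiction in the pattern $(z_1+z_2)+(z_3+z_4)+z_5$, but not one after another.

Let
\[
E=\{(2,2),(2,4),(4,2),(4,4),(1,3),(3,1),(1,5),(5,1),(3,5),(5,3)\}.
\]
Take ten atoms $y_{ij}$ with $(i,j)\in E$, and ten atoms $x_{jk}$ with $1\le j<k\le5$. Define sets $A_1,\ldots,A_5,B_1,\ldots,B_5$ as follows.
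\begin{itemize}
\item The atom $y_{ij}$ belongs to $A_i$ and $B_j$ only.
\item If $j$ or $k$ is even, then $x_{jk}$ belongs to $A_2,A_4,B_j,B_k$ only.
\item If $j$ and $k$ are odd, then $x_{jk}$ belongs to all the sets except $A_2,A_4,B_j,B_k$.
\end{itemize}
Clearly $\sum_i\chi(A_i)=\sum_j\chi(B_j)$. Let $H$ be the affine hull of the ten characteristic vectors.

\begin{lem}\label{ten}
The space $H$ contains no other vector of $\{0,1\}^{20}$.
\end{lem}

\begin{proof}
Let $\sum a_i\chi(A_i)+\sum b_j\chi(B_j)$ be a zero-one vector, where $\sum a_i+\sum b_j=1$. Its coordinates give
\begin{equation}\label{coords}
a_2+a_4+b_j+b_k\in\{0,1\}\quad(j<k),\qquad a_i+b_j\in\{0,1\}\quad((i,j)\in E).
\end{equation}
By the first condition the $b_j$ take one value, or two values that differ by one. Two values cannot both be taken twice. So four of the $b_j$ are equal. Adding a constant to every $a_i$ and subtracting it from every $b_j$ does not change the vector. We may therefore assume that some $b_j$ lies in $T$ and the other four vanish.

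Each $i$ is the first entry of two pairs in $E$, so now every $a_i$ is $0$ or $1$. If $b_j=0$, the vector is some $\chi(A_i)$. If $b_j=1$, it is $\chi(B_j)$. If $b_j=-1$, then exactly two of the $a_i$ equal $1$, and by \eqref{coords} these are the two with $(i,j)\in E$. Their indices have the same parity, so $a_2+a_4\in\{0,2\}$. But the first condition, applied to a pair containing $j$ and to a pair avoiding $j$, gives $a_2+a_4=1$.
\end{proof}

Give weight $3$ to the six atoms $y_{ij}$ with odd indices, and weight $1$ to all other atoms. Each of the ten sets then has weight $9$. Thus the linear space of pairs $(w,q)$ with $w\cdot x=q$ on $H$ contains a pair with positive entries. For each $\chi(A)\notin H$ the equation $w(A)=q$ defines a proper subspace of this space. By Lemma~\ref{ten} we can choose positive $w,q$ such that our ten sets are the only sets of weight $q$.

\begin{thm}\label{twenty}
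The simplicial complex
\[
\Delta=\{A\mid w(A)<q\}\cup\{A_1,\ldots,A_5\}
\]
on $20$ atoms is strongly acyclic, but no qualitative probability order makes all its Winder vectors positive. In particular, it is not an initial segment complex.
\end{thm}

\begin{proof}
The Winder vectors $z_i=\chi(B_i,A_i)$ sum to zero. The entry of $z_1+z_2$ at $x_{jk}$ is $\pm(|\{j,k\}\cap\{1,2\}|-1)$, and its entry at $y_{ij}$ is a difference of two numbers from $\{0,1\}$. So $z_1+z_2\in T^{20}$, and similarly $z_3+z_4\in T^{20}$. If every $z_i$ were positive, Lemma~\ref{add} would make these two vectors positive, and then also their sum $-z_5$. This is impossible.

Now suppose that $\prec_W$ has a cycle with $m$ steps. Winder vectors have nonnegative weight, so each step has weight zero and is of the form $\chi(B_j,A_i)$. Let $A_i$ occur $a_i$ times and let $B_j$ occur $b_j$ times. The coordinate $x_{jk}$ gives $b_j+b_k=a_2+a_4$ for all $j<k$. Hence every $b_j$ equals $m/5$, and $a_2+a_4=2m/5$. More than half of the steps therefore have odd $i$. So there are two cyclically consecutive steps $\chi(B_j,A_i)$ and $\chi(B_{j'},A_{i'})$ with $i$ and $i'$ odd. At an $x$-atom whose indices include $j$ and $j'$, their sum has entry $\pm2$. This is a contradiction.
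\end{proof}

\section{Constructing complexes from signed systems}\label{method}

It is easier to prescribe ties in a product of a few large sets than in a product of many two-element sets. In this section we show how to pass from the first setting to the second, using only logarithmically many atoms.

For a finite set $\Omega$, let $\delta_a$, $a\in\Omega$, be the standard basis of $\R^\Omega$. The \emph{mass} of a vector is the sum of its entries, and its \emph{norm} is the sum of their absolute values. A vector is \emph{short} if it equals $\pm\delta_a\pm\delta_b$, where the signs are independent and $a=b$ is allowed. Equivalently, it has integer entries, even mass and norm at most two. A map $\Omega\to\Omega'$ induces a linear map $\R^\Omega\to\R^{\Omega'}$, which preserves mass and takes short vectors to short vectors.

\begin{defn}
A \emph{system} of width $k$ is a rational subspace $V$ of $\R^{\Omega_1}\times\cdots\times\R^{\Omega_k}$ in which the $k$ components of each vector have equal mass. We write $S(V)$ for the set of vectors of $V$ all of whose components are short. A \emph{point} is a vector of $V$ of the form $(\delta_{a_1},\ldots,\delta_{a_k})$. A \emph{signing} is a set $F^+$ obtained by choosing one of $p,-p$ for each point $p$.
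\end{defn}

\begin{thm}[Construction method]\label{constr}
Fix $k\ge1$ and $\ell\ge3$. Given a system $V$ of width $k$, with $N=\max_j|\Omega_j|\ge2$, and a signing $F^+$, one can construct in polynomial time a self-dual complex $\Delta$ on $n=O(\log N)$ atoms with the following properties.
\begin{enumerate}
\item If some cone in $S(V)$ contains $2F^+=\{2p\mid p\in F^+\}$, then $\Delta$ is an initial segment of a linear qualitative probability order.
\item There is a linear map $\Lambda\colon V\to\R^n$ with $\Lambda(S(V))\subseteq T^n$ such that, for each $p\in F^+$, we have $\Lambda(2p)=u(Y)$ for a nonface $Y$.
\item If $\Delta$ is not strongly acyclic, then there is a nonempty sequence in $F^++F^+$ whose partial sums lie in $S(V)$ and whose total is zero.
\item If $\Delta$ fails $CC_m^*$, where $m\le\ell$, then $2m$ members of $F^+$, not necessarily distinct, sum to zero.
\item The number $n$ and the map $\Lambda$ do not depend on the signing. For fixed $V$ and $A\subseteq[n]$, whether $A$ is a face depends on the sign of at most one point.
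\end{enumerate}
\end{thm}

The proof rests on the following claim, which is proved in Section~\ref{claims}. It provides exponentially many sign vectors that behave like linearly independent vectors as long as all sums are required to stay in the cube.

\begin{claim}\label{code}
Fix $\ell$. Given $N\ge2$, one can construct in time polynomial in $N$ a set $C\subseteq\{\pm1\}^r$ of vectors of mass zero, with $r=O(\log N)$ and $|C|\ge N$, such that:
\begin{enumerate}
\item[(a)] every set of at most $2\ell$ members of $C$ is linearly independent;
\item[(b)] $\operatorname{span}(C)\cap\{\pm1\}^r=C\cup-C$;
\item[(c)] there is a map $\rho_0$ from $S_0=\operatorname{span}(C)\cap T^r$ to the short vectors of $\R^C$ such that $\rho_0(c)=2\delta_c$ for $c\in C$, and $\rho_0(x+y)=\rho_0(x)+\rho_0(y)$ whenever $x,y,x+y\in S_0$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{constr}]
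Put $n=kr$ and $L=\operatorname{span}(C)^k\subseteq\R^n$. Identify each $\Omega_j$ with a subset of $C$, and fix a map $C\to\Omega_j$ that is the identity on $\Omega_j$. Applying $\rho_0$ in each factor, followed by the induced linear map, we obtain
\[
\rho\colon L\cap T^n\longrightarrow\R^{\Omega_1}\times\cdots\times\R^{\Omega_k}.
\]
All components of $\rho(x)$ are short, and $\rho(x+y)=\rho(x)+\rho(y)$ whenever the three terms are defined. In particular $\rho(0)=0$ and $\rho(-x)=-\rho(x)$.

Choose rational linear maps $\gamma$ on $\R^n$ and $\psi$ on $\prod_j\R^{\Omega_j}$, with values in coordinate spaces, such that $\ker\gamma=L$ and $\ker\psi=V$. Since the vectors of $L$ have mass zero, we may take the mass as the first coordinate of $\gamma$. Inequalities between vectors in this proof are lexicographic.

If $u\in L\cap\{\pm1\}^n$, then by (b) and (c) each component of $\rho(u)$ has the form $\pm2\delta_a$. If also $\rho(u)\in V$, the signs agree, and $\rho(u)=\pm2p$ for a point $p$. We declare $A$ to be a \emph{nonface} when $u=u(A)$ satisfies one of the following:
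\begin{itemize}
\item $\gamma(u)>0$;
\item $u\in L$ and $\psi(\rho(u))>0$;
\item $u\in L$ and $\rho(u)\in2F^+$.
\end{itemize}
Exactly one of $A,A^c$ is a nonface. Sets with fewer than $n/2$ atoms are faces and sets with more than $n/2$ atoms are not. So the faces form a self-dual complex $\Delta$. Since $2^n$ is polynomial in $N$, and $\rho_0$ is needed only on $C\cup-C$, we can list the faces in polynomial time.

(1) Let $Q$ be the given cone. Put a vector $x\in T^n$ into $P$ if one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma(x)>0$;
\item[(ii)] $x\in L$ and $\psi(\rho(x))>0$;
\item[(iii)] $x\in L$ and $\rho(x)\in Q$;
\item[(iv)] $x\in L$, $\rho(x)=0$ and $x>0$.
\end{enumerate}
For $x\ne0$ exactly one of $x,-x$ is in $P$. Suppose that $x,y\in P$ and $x+y\in T^n$. By the additivity of $\gamma$, $\psi$ and $\rho$, the sum satisfies the earlier of the two rules satisfied by $x$ and $y$. For rule (iii) this uses the fact that $\rho(x)+\rho(y)=\rho(x+y)$ lies in $S(V)$. Thus $P$ is a cone, and it contains the standard basis by (i). In the resulting order $\Delta=\{A\mid A\prec A^c\}$, so Lemma~\ref{lower} applies.

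(2) In each factor send $\delta_c$ to $c/2$. This defines $\Lambda$, and takes short vectors into $T^r$. For $p\in F^+$, the vector $\Lambda(2p)$ lies in $L\cap\{\pm1\}^n$ and its image under $\rho$ is $2p$. It therefore corresponds to a nonface.

(3) By \eqref{half}, the steps of a cycle have the form $x_i=(u_i+u_i')/2$, where $u_i$ and $u_i'$ correspond to nonfaces. The vectors $\gamma(u_i),\gamma(u_i')$ are all $\ge0$ and sum to zero. Hence all $u_i,u_i'$ lie in $L$. The vector $x_i'=(u_i-u_i')/2$ lies in $L\cap T^n$, and $u_i=x_i+x_i'$, $u_i'=x_i-x_i'$. Therefore
\[
2\rho(x_i)=\rho(u_i)+\rho(u_i').
\]
The partial sums of the $x_i$ lie in $L\cap T^n$, so by induction
\begin{equation}\label{partial}
\rho(x_1)+\cdots+\rho(x_i)=\rho(x_1+\cdots+x_i).
\end{equation}
In particular, the vectors $\rho(u_i),\rho(u_i')$ sum to zero. Their images under $\psi$ are $\ge0$, so they all lie in $V$, and hence in $2F^+$. By \eqref{partial}, the sequence $\rho(x_i)$ is as required.

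(4) A failure of $CC_m^*$ gives $2m$ nonfaces $Y_i,X_i^c$ whose vectors $u$ sum to zero. As before, these vectors lie in $L$. By (a) and (b), their components in each factor cancel in opposite pairs. So their images under $\rho$ sum to zero too. Applying $\psi$ shows that these images lie in $2F^+$.

Property (5) is clear from the definitions.
\end{proof}

\section{Complexes that encode Boolean formulas}\label{encode}

We first turn a formula into a problem about ordering triples. We then build a system in which the only short vectors are those that this problem requires.

\begin{defn}
A \emph{network} $\Gamma$ is a simple triangle-free graph of maximum degree at most three, with at least one edge, carrying the following data. Its vertices, called \emph{blocks}, are disjoint three-element sets. A \emph{root} of a block is a vector $\delta_h-\delta_t$, where $h,t$ are distinct elements of the block. Each edge $e=KK'$, called a \emph{link}, is labelled by a vector
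\begin{equation}\label{link}
z_e=(\delta_h-\delta_t)+(\delta_{h'}-\delta_{t'}),
\end{equation}
the sum of a root of $K$ and a root of $K'$.

Given a linear order on each block, call $\delta_h-\delta_t$ positive if $h>t$. These orders form a \emph{solution} if at least one of the two roots of every link is positive.
\end{defn}

To \emph{subdivide} a link labelled $a+a'$, take a root $b$ of a new block, and replace the link by two links labelled $a+b$ and $-b+a'$. The new block can be ordered so as to satisfy both links exactly when $a$ or $a'$ is positive. Hence subdivision does not affect solvability.

\begin{lem}\label{sat}
For each fixed $\ell$, it is NP-hard to decide whether a network of girth greater than $\ell$ has a solution.
\end{lem}

\begin{proof}
Satisfiability is NP-complete for formulas in which each clause has two or three variables and each variable occurs at most three times \citep{Tovey}. For each variable take a block, and assign two opposite roots of it to the two literals. For a clause with $j$ literals take a block and roots $a_1,\ldots,a_j$ of it with sum zero. For each $i$ add a link labelled by the sum of $a_i$ and the root of the $i$th literal.

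In a solution, call a literal true if its root is positive. In each clause some $a_i$ is negative, so the $i$th literal is true. Conversely, given a satisfying assignment, order the variable blocks accordingly. In each clause choose a true literal, and order the clause block so that the corresponding $a_i$ is the only negative one. This is a solution. Finally, subdivide every link $\ell$ times.
\end{proof}

Now fix a network $\Gamma$. Consider pairs $(y,\tau)$ of real vectors, where $y$ is indexed by the elements of the blocks and $\tau$ by the links. Write $y_K$ for the restriction of $y$ to $K$. Let $V$ be the space of pairs satisfying
\begin{equation}\label{balance}
\text{mass of }y_K=\sum_{e\text{ incident with }K}\tau_e\qquad\text{for every block }K.
\end{equation}
Roots are regarded as members of $V$ with $\tau=0$. For a link as in \eqref{link} put
\[
p_e=(\delta_t+\delta_{t'},\delta_e),\qquad q_e=(\delta_h+\delta_{h'},\delta_e).
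\]
These lie in $V$, and $q_e-p_e=z_e$. Let $F$ be the set of all $p_e$ and $q_e$.

To make $V$ into a system, colour the blocks greedily with $22$ colours so that blocks at distance at most three get different colours. A \emph{view} is a linearly ordered set $I$ of at most three colours, possibly empty. The number $k$ of views is an absolute constant. A block is \emph{visible} in $I$ if its colour is in $I$. A connected set of four blocks needs four colours. Hence each component of the subgraph induced on the visible blocks is a path of at most three blocks, all of different colours.

Let $e=KK'$ be a link as in \eqref{link} with both ends visible. If the colour of $K$ comes first in $I$, glue $h$ to $t'$. Otherwise glue $t$ to $h'$. Call the resulting element $g_e$. As the components are paths, no two elements of one block are identified. Let $\Omega_I$ consist of the elements of the visible blocks after gluing, together with the links that have no visible end. Writing $[v]$ for the image of an element $v$, define
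\[
\pi_I(y,\tau)=\sum_{v\text{ visible}}y_v\delta_{[v]}
-\sum_{\substack{e\text{ with two}\\\text{visible ends}}}\tau_e\delta_{g_e}
+\sum_{\substack{e\text{ with no}\\\text{visible end}}}\tau_e\delta_e.
\]

Divide $\Omega_I$ into \emph{parts}, one for each visible component and one for each link with no visible end. Each link \emph{belongs} to exactly one part, namely the component containing its visible ends or, if there are none, its own part. By \eqref{balance},
\begin{equation}\label{mass}
\text{the mass of $\pi_I(y,\tau)$ on a part}=\sum_{e\text{ belonging to that part}}\tau_e.
\end{equation}
So all the vectors $\pi_I(y,\tau)$ have the same mass. The empty view returns $\tau$, and the one-colour views return the vectors $y_K$. Thus the maps $\pi_I$ together embed $V$ as a system of width $k$.

Every root lies in $S(V)$. Also $p_e$ and $q_e$ are points, because $g_e$, when defined, is one of $[t],[t']$ and also one of $[h],[h']$. Call $\pm p\pm p'$, where $p,p'\in F$, a \emph{pair vector}. The following claim is proved in Section~\ref{claims}.

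\begin{claim}\label{short}
The set $S(V)$ consists of the roots and the pair vectors.
\end{claim}

It follows that $F$ is the set of all points. Indeed, if $p$ is a point, then $2p$ lies in $S(V)$ and has mass two in each view. So $2p=p'+p''$ with $p',p''\in F$, which forces $p=p'=p''$.

\begin{lem}\label{forest}
Let $m_p$, $p\in F$, be integers, not all zero, such that $\sum|m_p|$ is less than twice the girth of $\Gamma$. Then $\sum m_pp$ is neither zero nor a root. In particular, this holds if $\sum|m_p|\le6$.
\end{lem}

\begin{proof}
We may assume that the sum has $\tau=0$. Then $m_{p_e}=-m_{q_e}$ for every $e$, and the sum is $\sum_em_{q_e}z_e$. The links with nonzero coefficient are too few to contain a cycle, so they form a nonempty forest. This forest has at least two leaves, and the sum is nonzero on each of these blocks.
\end{proof}

For a set $R$ of links, let $\Gamma^R$ be the network obtained by replacing $z_e$ with $-z_e$ for $e\in R$. Keep the system $V$ of $\Gamma$. Let $F^+$ consist of $q_e,-p_e$ for $e\notin R$ and of $p_e,-q_e$ for $e\in R$. Denote by $\Delta(\Gamma,R)$ the complex given by Theorem~\ref{constr}. Nonempty sets $R$ will be needed only in Section~\ref{uncond}.

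\begin{prop}\label{equiv}
Let $\Gamma$ have girth greater than $\ell\ge3$. Then $\Delta(\Gamma,R)$ is strongly acyclic and satisfies $CC_m^*$ for all $m\le\ell$. If $\Gamma^R$ has a solution, then $\Delta(\Gamma,R)$ is an initial segment of a linear qualitative probability order. Otherwise it is not an initial segment complex.
\end{prop}

\begin{proof}
Claim~\ref{short} and Lemma~\ref{forest} are unaffected if we interchange the names $p_e,q_e$ and negate $z_e$. We may therefore write the proof for $R=\emptyset$.

Choose numbers $\nu(p)$, $p\in F$, with distinct absolute values and with $\nu(p_e)<0<\nu(q_e)$. Extend $\nu$ to pair vectors by $\nu(\pm p\pm p')=\pm\nu(p)\pm\nu(p')$. This is well defined by Lemma~\ref{forest}, and it vanishes only at $0$. The same lemma and Claim~\ref{short} give the following.
\begin{itemize}
\item[($*$)] If $s,s'$ are pair vectors and $s+s'\in S(V)$, then $s+s'$ is a pair vector, it is not a root, and $\nu(s+s')=\nu(s)+\nu(s')$.
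\end{itemize}
The function $\nu$ is positive on $F^++F^+$. By ($*$) and induction, it would be positive on every partial sum of a sequence as in Theorem~\ref{constr}(3). So no such sequence exists, and the complex is strongly acyclic. By Lemma~\ref{forest}, no $2m$ members of $F^+$ sum to zero when $m\le\ell$. So $CC_m^*$ holds by Theorem~\ref{constr}(4).

Suppose that $\Gamma$ has a solution. Let $Q$ consist of the positive roots and of the pair vectors with $\nu>0$. It contains $2F^+$, and exactly one of $x,-x$ for each nonzero $x\in S(V)$. Suppose that three members of $Q$ sum to zero. By ($*$), at least two of them are roots. If all three are roots, they lie in one block, which contradicts the linear order on that block. If exactly two are roots, the third is a pair vector with $\tau=0$ and $\nu>0$, so it is some $z_e$. The other two are then the negatives of the two roots of $e$, and the solution fails at $e$. Hence $Q$ is a cone, and Theorem~\ref{constr}(1) applies.

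Conversely, suppose that the complex is an initial segment of an order, possibly with ties. Since $z_e=q_e+(-p_e)$, Theorem~\ref{constr}(2) and \eqref{half} show that $\Lambda(z_e)$ is a Winder vector. It is therefore positive. On each block put $t\le h$ when $\Lambda(\delta_h-\delta_t)$ is nonnegative. This relation is complete, and it is transitive by Lemma~\ref{add}. Break its ties to get a linear order. Let $z_e=a+a'$, where $a,a'$ are roots. If $-\Lambda(a)$ and $-\Lambda(a')$ were both nonnegative, then $-\Lambda(z_e)$ would be nonnegative too. So one of $\Lambda(a),\Lambda(a')$ is positive, and we have a solution.
\end{proof}

\begin{thm}\label{main}
Given the table of all $2^n$ subsets of $[n]$, marked as faces or nonfaces of a complex $\Delta$, it is NP-complete to decide whether $\Delta$ is an initial segment complex. For every fixed $\ell$, this remains true for complexes that are self-dual, strongly acyclic and satisfy $CC_m^*$ for all $m\le\ell$. The same holds if the order is required to be linear.
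\end{thm}

\begin{proof}
An order can be written down and checked in time $2^{O(n)}$, so the problem is in NP. For hardness we may assume $\ell\ge3$. Let $\Gamma$ be a network with $M$ blocks and girth greater than $\ell$. Its system has constant width, and $|\Omega_I|=O(M)$ for every view. So $\Delta(\Gamma,\emptyset)$ has $O(\log M)$ atoms, and its table is computed in time polynomial in $M$. Lemma~\ref{sat} and Proposition~\ref{equiv} complete the proof.
\end{proof}

The list of faces and the list of maximal faces can be computed from the table in polynomial time. So the problem is NP-hard for those forms of input as well. Note also that the games we have constructed differ from simple majority voting only in how they break ties.

\section{Proofs of the two claims}\label{claims}

For Claim~\ref{code} we use the expander codes of \citet{Tanner} and \citet{SS}. Approximate codewords of these codes are known to fall into well separated clusters; see \citet{AB} and \citet{ABN}. Fact~\ref{cluster} below is a version of this. We use the clusters to define the additive map $\rho_0$.

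\begin{proof}[Proof of Claim~\ref{code}]
Put $\eta=1/(100\ell)$. Fix a multiple $d$ of four with $2\sqrt{d-1}+1\le\eta d$. By \citet[Theorem~1.3]{Alon}, for every sufficiently large $s$ one can construct in polynomial time a $d$-regular graph on $s$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+1$. Take such a graph $G$ with $\log_2N\le s=O(\log N)$.

The \emph{density} of a set of vertices is its size divided by $s$. Let $X,Y$ have densities $\xi,\zeta$, and let $e(X,Y)$ count the adjacent pairs in $X\times Y$. The expander mixing lemma \citep[Lemma~2.5]{HLW} gives
\[
\left|\frac{e(X,Y)}{ds}-\xi\zeta\right|\le\eta\sqrt{\xi\zeta}.
\]

\begin{fact}\label{mix}
{\rm(i)} Suppose that $\xi>0$, that $\zeta\le\min(\xi,2\eta)$, and that each vertex of $X$ has at least $d/4$ neighbours in $X\cup Y$. Then $\xi>1/5$.

{\rm(ii)} If $\xi>1/5$, then the vertices with no neighbour in $X$ have density at most $\eta$.
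\end{fact}

\begin{proof}
In (i), the lemma applied to $X$ and $X\cup Y$ gives $\xi/4\le\xi(\xi+2\eta)+\sqrt2\,\eta\xi$. Hence $\xi\ge1/4-4\eta>1/5$. In (ii), let $Y$ be the set in question. Then $\xi\zeta\le\eta\sqrt{\xi\zeta}$, so $\zeta\le5\eta^2\le\eta$.
\end{proof}

Fix a finite field with at least $d$ elements. The values at $d$ fixed points of the polynomials of degree less than $3d/4$ form a linear code of dimension $3d/4$. Any two of its words differ in more than $d/4$ places. Order the edges at each vertex of $G$. For a set $X$ of vertices, let $\CC(X)$ be the set of labellings of the edges meeting $X$ by field elements such that the labels around each vertex of $X$ form a word of this code. Let $\CC$ be the set obtained when $X$ contains all vertices, and call its members \emph{codewords}. It has dimension at least $sd/2-sd/4\ge s$, so $|\CC|\ge N$.

Let $B_i(v)$ be the ball of radius $i$ about $v$. Take one coordinate for each pair $(v,\sigma)$, where $v$ is a vertex and $\sigma\colon\CC(B_2(v))\to\{\pm1\}$ is any function. Their number is $r=O(s)$. For $c\in\CC$ define
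\[
\varphi(c)_{v,\sigma}=\sigma\bigl(c|_{B_2(v)}\bigr),
\]
where $c|_X$ is the restriction of $c$ to the edges meeting $X$. The map $\varphi$ is injective. Its values have mass zero, since $\sigma$ and $-\sigma$ both occur. Put $C=\varphi(\CC)$, and identify $\R^C$ with $\R^{\CC}$. This set can be listed in time $2^{O(s)}$.

Write $x\in\operatorname{span}(C)$ as $x=\frac12\sum_c\mu(c)\varphi(c)$. Let $x[X]\in\R^{\CC(X)}$ be the image of $\mu$ under restriction to $X$. Then
\begin{equation}\label{sigma}
x_{v,\sigma}=\tfrac12\sum_a\sigma(a)\,x[B_2(v)](a).
\end{equation}
Changing one value $\sigma(a)$ from $-1$ to $1$ increases this by $x[B_2(v)](a)$. So $x[X]$ is a well defined linear function of $x$ whenever $X$ lies in a ball of radius two. The same holds for the image $x[e]$ of $\mu$ under restriction to a single edge $e$. All these vectors have the same mass, which we call the \emph{degree} of $x$.

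If $x\in S_0$, then $x[B_2(v)]$ is short. Indeed, its entries are differences of coordinates of $x$, hence integers. Taking $\sigma=1$ in \eqref{sigma} shows that its mass is even. Taking for $\sigma$ the signs of its entries shows that its norm is at most two. Thus all the vectors $x[X]$ considered above are short, and the degree is $0$ or $\pm2$.

We can now prove (b). If $x\in S_0$ has no zero coordinate, then by \eqref{sigma} each $x[B_2(v)]$ equals $\pm2\delta_{a_v}$ for some $a_v$. The sign is that of the degree. So $x[e]=\pm2\delta_{c(e)}$ for a labelling $c$ that extends every $a_v$. This labelling is a codeword, and $x=\pm\varphi(c)$.

\begin{fact}\label{active}
If $x\in S_0$ is nonzero and has degree zero, then
\[
D(x)=\{v\mid x[B_1(v)]\ne0\}
\]
has density at least $1-\eta$.
\end{fact}

\begin{proof}
Let $X=\{v\mid x[\{v\}]\ne0\}$. Some $x[B_2(v)]$ equals $\delta_a-\delta_b$ with $a\ne b$. These labellings differ on an edge, so $X$ is nonempty. If $v\in X$, then $x[\{v\}]=\delta_a-\delta_b$ for two distinct words of the local code. Hence $x[e]\ne0$ for more than $d/4$ edges at $v$, and the other ends of these edges lie in $X$. By Fact~\ref{mix}(i), $X$ has density greater than $1/5$. Every vertex with a neighbour in $X$ is in $D(x)$, so Fact~\ref{mix}(ii) applies.
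\end{proof}

Apply this to $x=(\varphi(c)-\varphi(c'))/2$. We see that two distinct codewords have the same restriction to $B_1(v)$ only for a set of $v$ of density at most $\eta$. Now let $\mu$ be supported on at most $2\ell$ codewords, and let $\mu(c)\ne0$. Since $2\ell\eta<1$, there is a $v$ for which $c|_{B_1(v)}$ differs from the restrictions of all the others. The corresponding $x[B_1(v)]$ has the entry $\mu(c)$, so $x\ne0$. This proves (a).

It remains to prove (c). An \emph{approximate codeword} is a family $a=(a_v)_{v\in D}$, where $D$ has density at least $1-\eta$ and $a_v\in\CC(B_1(v))$. We require that, for adjacent $v,v'\in D$, the labellings $a_v$ and $a_{v'}$ agree on all edges meeting $\{v,v'\}$. Every codeword gives an approximate codeword defined at all vertices.

For approximate codewords $a,b$, let $Z(a,b)$ be the set of vertices $v$ at which both are defined and $a_v,b_v$ differ on some edge at $v$. Write $a\approx b$ if $Z(a,b)$ has density at most $2\eta$.

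\begin{fact}\label{cluster}
The relation $\approx$ is an equivalence relation, and distinct codewords are inequivalent. If $a_v=b_v$ for a set of vertices $v$ of density greater than $\eta$, then $a\approx b$.
\end{fact}

\begin{proof}
Let $Y$ be the set where $a$ or $b$ is undefined. It has density at most $2\eta$. If $v\in Z(a,b)$, then $a_v$ and $b_v$ differ on more than $d/4$ edges at $v$. The other end of each such edge lies in $Z(a,b)\cup Y$. By Fact~\ref{mix}(i), the density of $Z(a,b)$ is at most $2\eta$ or greater than $1/5$. For distinct codewords $Y$ is empty and the second alternative holds. If $a\approx b\approx b'$, then $Z(a,b')$ has density at most $5\eta<1/5$, so $a\approx b'$.

Finally, if $a_v=b_v$, then $v$ has no neighbour in $Z(a,b)$. When $a\not\approx b$, such vertices have density at most $\eta$ by Fact~\ref{mix}(ii).
\end{proof}

Fix a codeword $c_0$. For an approximate codeword $a$, let $\langle a\rangle$ be the codeword equivalent to $a$ if there is one, and $c_0$ otherwise. Equivalent approximate codewords give the same result.

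Put $\rho_0(0)=0$. If $x\in S_0$ is nonzero of degree zero, write
\[
x[B_1(v)]=\delta_{x_v^+}-\delta_{x_v^-}\qquad(v\in D(x)).
\]
Let $v,v'\in D(x)$ be adjacent, and let $x[B_2(v)]=\delta_a-\delta_b$. Then $x_v^+,x_{v'}^+$ are restrictions of $a$, and $x_v^-,x_{v'}^-$ are restrictions of $b$. Together with Fact~\ref{active}, this shows that $x^+$ and $x^-$ are approximate codewords. Define
\[
\rho_0(x)=\delta_{\langle x^+\rangle}-\delta_{\langle x^-\rangle}.
\]

Let $y\in S_0$ have degree two. A \emph{splitting} of $y$ is a pair $a,b$ of approximate codewords with the same domain, on which $y[B_1(v)]=\delta_{a_v}+\delta_{b_v}$. If there is a splitting, put $\rho_0(y)=\delta_{\langle a\rangle}+\delta_{\langle b\rangle}$. Otherwise put $\rho_0(y)=2\delta_{c_0}$. If $a',b'$ is another splitting, then on a set of density at least $1-2\eta$ the pair $(a'_v,b'_v)$ equals $(a_v,b_v)$ or $(b_v,a_v)$. One of the two possibilities holds with density greater than $\eta$. By Fact~\ref{cluster}, the value of $\rho_0(y)$ does not depend on the splitting. In particular $\rho_0(\varphi(c))=2\delta_c$.

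In degree $-2$ put $\rho_0(y)=-\rho_0(-y)$. Then $\rho_0$ is an odd function on $S_0$ with short values. So it suffices to show that it sums to zero on any three nonzero vectors of $S_0$ with sum zero. There are two cases.

\smallskip
{\bf Case 1.} The three vectors $x,y,z$ have degree zero. For $v\in D(x)\cap D(y)\cap D(z)$, the list $(x_v^-,y_v^-,z_v^-)$ is a rearrangement of $(x_v^+,y_v^+,z_v^+)$ in which no position is fixed. It therefore equals $(y_v^+,z_v^+,x_v^+)$ or $(z_v^+,x_v^+,y_v^+)$. One of these holds with density at least $(1-3\eta)/2>\eta$. By Fact~\ref{cluster}, the six terms of $\rho_0(x)+\rho_0(y)+\rho_0(z)$ cancel.

\smallskip
{\bf Case 2.} The degrees are $0,2,-2$. Write the relation as $y'=y+x$, where $y,y'$ have degree two. Let $v\in D(x)$. The vectors $y[B_1(v)]$ and $y'[B_1(v)]$ have nonnegative entries, so there is a labelling $b_v$ with
\[
y[B_1(v)]=\delta_{x_v^-}+\delta_{b_v},\qquad y'[B_1(v)]=\delta_{x_v^+}+\delta_{b_v}.
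\]
The same argument on $B_2(v)$ gives a labelling that restricts to $b_v$, and also to $b_{v'}$ for each neighbour $v'\in D(x)$ of $v$. Hence $b$ is an approximate codeword. So $x^-,b$ is a splitting of $y$, and $x^+,b$ is a splitting of $y'$. This gives $\rho_0(y')=\rho_0(y)+\rho_0(x)$, and proves (c).
\end{proof}

\begin{proof}[Proof of Claim~\ref{short}]
We have seen that roots lie in $S(V)$, and pair vectors do because $F$ consists of points. Conversely, let $x=(y,\tau)\in S(V)$. The empty view shows that $\tau$ is short. The one-colour views show that $y$ has integer entries. For a link $e=KK'$ we use the notation of \eqref{link}. The two orderings of the colours of $K$ and $K'$ will be called the \emph{two views of $e$}. In both of them $\{K,K'\}$ is a component. One glues $h$ to $t'$, and the other glues $t$ to $h'$.

\smallskip
{\bf Case 1.} $\tau=0$. Each $y_K$ has mass zero and norm at most two, so it is zero or a root. Suppose that $y_K$ and $y_{K'}$ are roots, where $K\ne K'$. Take a view consisting of their colours. Its components have at most two blocks, glued at a single element. So $\pi_I(x)$ is nonzero on the component of $K$ and on that of $K'$. On each of them it has mass zero, and hence norm at least two. These components must therefore coincide, and $e=KK'$ is a link.

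In both views of $e$ the two roots must cancel at the glued element. This gives $y_h=-y_{t'}\ne0$ and $y_t=-y_{h'}\ne0$, so $y_K+y_{K'}=\pm z_e$. As $\Gamma$ has no triangle, $y$ is nonzero on at most two blocks. Thus $x$ is zero, a root, or $\pm(q_e-p_e)$.

\smallskip
{\bf Case 2.} $\tau=\pm2\delta_e$. We may assume that the sign is positive. Every $\pi_I(x)$ then has nonnegative entries, and so does $y$. By \eqref{balance}, $y$ has mass two on each end of $e$ and vanishes elsewhere. The two views of $e$ give $y_h+y_{t'}\ge2$ and $y_t+y_{h'}\ge2$. The total mass of $y$ is four, so both are equalities and $y$ is supported on $\{h,t,h',t'\}$. Hence $y_h+y_t=2$, $y_{h'}=y_h$ and $y_{t'}=y_t$. Thus $x=y_tp_e+y_hq_e$ is a pair vector.

\smallskip
In the remaining cases $\tau=\alpha\delta_e+\beta\delta_f$, where $e\ne f$ and $\alpha,\beta\in\{\pm1\}$. From \eqref{mass} and the bound on the norm we get:
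\begin{itemize}
\item[($**$)] If $e$ and $f$ belong to different parts of $\Omega_I$, then $\pi_I(x)=\alpha\delta_a+\beta\delta_b$, with $a$ in the part of $e$ and $b$ in the part of $f$.
\end{itemize}

{\bf Case 3.} The links $e=KK'$ and $f$ have no common end. Then ($**$) applies to every one-colour view. So $y$ vanishes outside the four ends, and $y_K=\alpha\delta_v$, $y_{K'}=\alpha\delta_{v'}$ for some $v\in K$, $v'\in K'$. It also applies to the two views of $e$. There the restriction of $\pi_I(x)$ to the part of $e$ is $\alpha(\delta_{[v]}+\delta_{[v']}-\delta_{g_e})$, so $g_e\in\{[v],[v']\}$. One view gives $v=h$ or $v'=t'$, and the other gives $v=t$ or $v'=h'$. Hence $(v,v')$ is $(t,t')$ or $(h,h')$. The same argument applies to $f$, so $x$ is a pair vector.

\smallskip
{\bf Case 4.} $e=KK'$ and $f=KK''$. Now ($**$) applies to the one-colour views other than that of $K$. So $y_{K'}=\alpha\delta_{v'}$ and $y_{K''}=\beta\delta_{v''}$ for some $v',v''$, and $y$ vanishes on every other block whose colour differs from that of $K$.

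Consider the views made of the colours of $K,K',K''$. These three blocks form a component, and all four combinations of a gluing for $e$ and a gluing for $f$ occur. Call a gluing for $e$ \emph{admissible} if it does not involve $v'$, and similarly for $f$ and $v''$. Each of the two links has an admissible gluing. Choose a view in which both gluings are admissible, and let $a,b\in K$ be the elements that they use. Then $\pi_I(x)$ has entry $\alpha$ at $[v']$ and entry $\beta$ at $[v'']$, so all its other entries vanish. On $K$ this says that
\begin{equation}\label{centre}
y_K=\alpha\delta_a+\beta\delta_b.
\end{equation}
Every other component contains at most one block of the colour of $K$, so $y$ vanishes on all those blocks too.

If both gluings for $e$ were admissible, \eqref{centre} would hold with $a=h$ and with $a=t$, for the same $b$. This is impossible. So either $v'=t'$, and the admissible gluing has $a=t$, or $v'=h'$, and it has $a=h$. Thus $(\delta_a+\delta_{v'},\delta_e)$ is $p_e$ or $q_e$. Similarly $(\delta_b+\delta_{v''},\delta_f)$ is $p_f$ or $q_f$. Again $x$ is a pair vector.
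\end{proof}

\section{Large obstructions and the sizes of the classes}\label{uncond}

One might try to repair the conjecture by forbidding the configuration of Section~\ref{example}, together with others like it. Threshold complexes do have a description of this kind. Each face and each nonface imposes a convex condition on $(w,q)\in\R^{n+1}$. By Helly's theorem, a complex is threshold as soon as it agrees with some threshold complex on every family of $n+2$ sets. For initial segment complexes the corresponding number is exponential.

Below we may add atoms that have no influence on whether a set is a face. This preserves self-duality, strong acyclicity and the conditions $CC_m^*$. It also does not affect whether a self-dual complex is an initial segment complex. Indeed, an order can be extended by using a new atom only to break ties, and it can be restricted to the old atoms.

\begin{thm}\label{helly}
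For every $\ell$ there is $\kappa>0$ with the following property. For all large $n$ there is a self-dual strongly acyclic complex $\Delta$ on $[n]$, satisfying $CC_m^*$ for $m\le\ell$, such that:
\begin{enumerate}
\item $\Delta$ is not an initial segment complex;
\item for every family $\mathcal A$ of at most $2^{\kappa n}$ sets, there is an initial segment complex $\Delta'$ with $\Delta'\cap\mathcal A=\Delta\cap\mathcal A$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\ell\ge3$. Start with the network of an unsatisfiable formula. Delete links until we have an unsolvable network that becomes solvable when any further link is deleted. Subdivide each of its links into a path of $M>\ell$ links, and call the result $\Gamma$. It is unsolvable.

If one link $e$ of $\Gamma$ is deleted, the remaining links of its path can all be satisfied by the inner blocks of that path. So $\Gamma$ without $e$ has a solution. In this solution both roots of $e$ must be negative, so it is a solution of $\Gamma^{\{e\}}$.

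By Proposition~\ref{equiv}, $\Delta=\Delta(\Gamma,\emptyset)$ is not an initial segment complex, while each $\Delta_e=\Delta(\Gamma,\{e\})$ is. By Theorem~\ref{constr}(5), a given set distinguishes $\Delta$ from $\Delta_e$ for at most one link $e$. Hence on any family of fewer than $M$ sets $\Delta$ agrees with some $\Delta_e$. The number of atoms is $O(\log M)$. Take $M=\lfloor2^{\kappa n}\rfloor+1$ with $\kappa$ small, and add atoms as necessary.
\end{proof}

The complex $\Delta$ satisfies every necessary condition that refers to at most $2^{\kappa n}$ sets. So no collection of such conditions, even an infinite one, characterizes the initial segment complexes among the strongly acyclic ones.

\begin{thm}\label{count}
For every $\ell$ there is $\kappa>0$ with the following property. For all large $n$, the self-dual complexes on $[n]$ that satisfy $CC_m^*$ for $m\le\ell$ include:
\begin{enumerate}
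\item at least $2^{2^{\kappa n}}$ strongly acyclic complexes that are not initial segment complexes;
\item at least $2^{2^{\kappa n}}$ initial segment complexes that are not threshold.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\ell\ge3$, and fix a network $\Gamma_0$ of girth greater than $\ell$. Form $\Gamma$ by adding $M$ disjoint links on new blocks. For each set $R$ of new links, $\Gamma^R$ is solvable exactly when $\Gamma_0$ is. The $2^M$ complexes $\Delta(\Gamma,R)$ have $O(\log M)$ atoms. They are distinct by Theorem~\ref{constr}(2),(5) and self-duality.

Take $M$ exponential in $n$ and apply Proposition~\ref{equiv}. An unsolvable $\Gamma_0$ gives (1). A solvable $\Gamma_0$ gives (2), because there are only $2^{O(n^2)}$ threshold complexes. Indeed, the $2^n$ hyperplanes $w(A)=q$ cut $\R^{n+1}$ into $2^{O(n^2)}$ cells.
\end{proof}

In particular, almost all initial segment complexes are nonthreshold, and there are strongly acyclic constant-sum games that are not weighted.

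\section{Conclusion}

Strong acyclicity does not characterize the initial segments of qualitative probability orders, and it fails to do so already on $20$ atoms. By Theorem~\ref{main}, no characterization can be tested in time $2^{O(n)}$ unless $\mathrm{P}=\mathrm{NP}$. Nor is there a characterization by obstructions that can be verified in time $2^{O(n)}$, unless $\mathrm{NP}=\mathrm{coNP}$. By Theorem~\ref{helly}, any characterization by forbidden configurations of faces and nonfaces must include configurations of exponential size. The constants in our general construction are very large, and we have not tried to improve them. We do not know the least number of atoms on which a strongly acyclic complex can fail to be an initial segment.

\begin{thebibliography}{99}

\bibitem[Alon(2021)]{Alon}
Alon, N. (2021). Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 447--463. arXiv:2003.11673.

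\bibitem[Anshu and Breuckmann(2022)]{AB}
Anshu, A., \& Breuckmann, N. P. (2022). A construction of combinatorial NLTS. \emph{Journal of Mathematical Physics}, 63, 122201.

\bibitem[Anshu et al.(2023)]{ABN}
Anshu, A., Breuckmann, N. P., \& Nirkhe, C. (2023). NLTS Hamiltonians from good quantum codes. In \emph{Proceedings of STOC 2023}. arXiv:2206.13228.

\bibitem[de Finetti(1931)]{dF}
de Finetti, B. (1931). Sul significato soggettivo della probabilit\`a. \emph{Fundamenta Mathematicae}, 17, 298--329.

\bibitem[Edelman et al.(2011)]{EGS}
Edelman, P. H., Gvozdeva, T., \& Slinko, A. (2011). Simplicial complexes obtained from qualitative probability orders. arXiv:1108.3700.

\bibitem[Einy and Haimanko(2026)]{EH}
Einy, E., \& Haimanko, O. (2026). Large player classes and approximately weighted voting. arXiv:2610.08968.

\bibitem[Fishburn(1996)]{Fish}
Fishburn, P. C. (1996). Finite linear qualitative probability. \emph{Journal of Mathematical Psychology}, 40, 64--77.

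\bibitem[Hoory et al.(2006)]{HLW}
Hoory, S., Linial, N., \& Wigderson, A. (2006). Expander graphs and their applications. \emph{Bulletin of the American Mathematical Society}, 43, 439--561.

\bibitem[Kraft et al.(1959)]{KPS}
Kraft, C. H., Pratt, J. W., \& Seidenberg, A. (1959). Intuitive probability on finite sets. \emph{Annals of Mathematical Statistics}, 30, 408--419.

\bibitem[Maclagan(1999)]{Mac}
Maclagan, D. (1999). Boolean term orders and the root system $B_n$. \emph{Order}, 15, 279--295.

\bibitem[Maly(2021)]{Maly}
Maly, J. (2021). Ranking sets of objects: The complexity of avoiding impossibility results. arXiv:2104.05425.

\bibitem[Sipser and Spielman(1996)]{SS}
Sipser, M., \& Spielman, D. A. (1996). Expander codes. \emph{IEEE Transactions on Information Theory}, 42, 1710--1722.

\bibitem[Tanner(1981)]{Tanner}
Tanner, R. M. (1981). A recursive approach to low complexity codes. \emph{IEEE Transactions on Information Theory}, 27, 533--547.

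\bibitem[Taylor and Zwicker(1995)]{TZ95}
Taylor, A. D., \& Zwicker, W. S. (1995). Simple games and magic squares. \emph{Journal of Combinatorial Theory, Series A}, 71, 67--88.

\bibitem[Taylor and Zwicker(1999)]{TZ99}
Taylor, A. D., \& Zwicker, W. S. (1999). \emph{Simple Games: Desirability Relations, Trading, Pseudoweightings}. Princeton University Press.

\bibitem[Tovey(1984)]{Tovey}
Tovey, C. A. (1984). A simplified NP-complete satisfiability problem. \emph{Discrete Applied Mathematics}, 8, 85--89.

\end{thebibliography}

\end{document}
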